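\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title[Greedy energy minimization from arbitrary seeds]{Greedy energy minimization from arbitrary seeds: The logarithmic kernel is critical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a symmetric kernel with $f''>0$ on $(0,1)$, and place points on the circle one at a time, each at a minimum of the potential of its predecessors. Pausinger proved that, starting from one point, the result has the discrepancy $D_N$ of the van der Corput sequence. We bound $D_N$ for every integrable kernel and every initial set. If $f''(x)\asymp x^{-2-s}$, then $ND_N$ is $O(\log N)$ for $-1<s<0$, $O(\log^2N)$ for $s=0$ and $O(N^s)$ for $0<s<1$. The case $s=0$ contains Leja sequences on the unit circle. All three orders are optimal among initial sets of bounded counting error. In particular, a uniform form of Steinerberger's conjecture is false for the logarithmic kernel; the conjecture for a fixed initial set remains open. Every Lipschitz kernel gives $\limsup ND_N/\log_2N\le 8$. In contrast, there is a bounded continuous kernel for which two initial points produce a sequence with $ND_N$ larger than every power of $\log N$ infinitely often.
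\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{A problem in potential theory}
Consider repelling particles on $\TT=\RR/\ZZ$ which arrive one after another and never move again. Given a kernel $f$ and a \emph{seed} of $m\geq1$ distinct points $x_0,\dots,x_{m-1}$, we choose
\begin{equation}\label{greedy}
x_N\in\arg\min_{x\in\TT}U_N(x),\qquad U_N(x)=\sum_{k=0}^{N-1}f(x-x_k),\qquad N\ge m,
\end{equation}
with ties broken arbitrarily. The main examples are the Riesz kernels and the logarithmic kernel,
$$f_s(x)=\operatorname{sgn}(s)\,|2\sin\pi x|^{-s}\quad(s\neq0),\qquad f_0(x)=-\log|2\sin\pi x| .$$
For $f_0$ the points $e^{2\pi ix_k}$ form a Leja sequence. When $m=1$, the structure and the energy of these sequences are known in great detail; see \cite{BC,BKMS,LM}.

\subsection{A problem in uniform distribution}
We measure regularity by the counting error
$$d_N=ND_N=\sup_{I}\big|\#\{k<N:x_k\in I\}-N|I|\big|,$$
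where $I$ runs over all arcs and $D_N$ is the extreme discrepancy. Always $1\le d_N\le N$. Schmidt \cite{Sch} showed that $\limsup d_N/\log N>0$ for every sequence. A sequence with $d_N=O(\log N)$ is said to have \emph{low discrepancy}.

Steinerberger \cite{St1} conjectured that \eqref{greedy} with the kernel $f_0$ produces such sequences. In the formulation of \cite{P}, the conjecture says that
\begin{enumerate}
\item[(A)] $d_N\le c\log N$ for every seed, and
\item[(B)] the constant $c$ is independent of the seed.
\end{enumerate}

\subsection{What is known about the connection}
Pausinger \cite[Theorem 2.1]{P} settled the case $m=1$ for all symmetric kernels with $f''>0$: the discrepancy is exactly that of the van der Corput sequence. For general seeds he proved $D_N=O(N^{-1/3})$ for bounded kernels under a Fourier condition \cite[Theorem 2.6]{P}. He asked which kernels and seeds give low discrepancy, and what happens for two initial points. Related questions were raised by Brown and Steinerberger \cite{BS}.

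Denkta\c{s} \cite{D} recently proved $d_N=O((m+1)\log N)$ for the Bernoulli kernel $x^2-x+\frac16$, together with optimal energy bounds. His Lemma 17 and Section 6 yield the same order for Lipschitz kernels with $\inf f''>0$, with a constant depending on $f$. The Lipschitz condition excludes $f_s$ for every $s>-1$.

For $f_0$ and a general seed, the best bound we know for all $N$ is $d_N=O(\sqrt N\log N)$, due to G\"otz \cite{G}; see also \cite{St1}. Steinerberger \cite{St2} obtained the order $\log^2N$ for the $L^1$ norm of the discrepancy function, on average over $N$.

In this paper we treat all integrable kernels. We show that the behaviour changes exactly at the logarithmic singularity, and that Pausinger's theorem does not extend to two initial points, even for bounded kernels.

\subsection{Outline}
Section \ref{sec:results} states the results. Section \ref{sec:potential} studies the greedy potential, and Section \ref{sec:upper} deduces the upper bounds. Section \ref{sec:seeds} constructs extremal seeds. Section \ref{sec:two} contains the two-point counterexample.

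\section{Main results}\label{sec:results}

\subsection{Preliminaries}
Following \cite{P}, we call $f:(0,1)\to\RR$ \emph{admissible} if $f(x)=f(1-x)$, $f$ is twice differentiable, and $f''>0$. We extend $f$ periodically and put $f(0)=f(0+)\in(-\infty,\infty]$. At an existing point, $U_N$ is infinite or has a concave corner. Hence the points of a greedy sequence are distinct.

An admissible kernel has \emph{type} $s$ if $f''(t)\asymp t^{-2-s}$ on $(0,\frac12]$. The kernel $f_s$ is admissible and integrable precisely for $-1\le s<1$. It is Lipschitz for $s=-1$ and of type $s$ otherwise.

We write $\|x\|$ for the distance from $x$ to $\ZZ$, and $r_N(y)=\min_{k<N}\|y-x_k\|$. The discrepancy function is
$$\Delta_N(x)=\sum_{k<N}\xi(x-x_k),\qquad \xi(x)=\tfrac12-\{x\}.$$
It has mean zero, and $d_N=\sup\Delta_N-\inf\Delta_N$. A seed is \emph{stratified} if it has one point in each interval $(k/m,(k+1)/m)$. In that case $d_m\le2$.

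\subsection{Main results and open questions}

\begin{theorem}[Three regimes]\label{thm:main}
Let $f$ be admissible, and let $(x_k)$ be a greedy sequence from any seed.
\begin{enumerate}
\item[(a)] If $f$ is Lipschitz, then $\limsup_{N\to\infty}d_N/\log_2N\le8$.
\item[(b)] If $f$ has type $s$, then for all $N\ge\max(m,2)$
$$d_N\le C_f\,d_m\cdot\begin{cases}\log N,&-1<s<0,\\ \log^2N,&s=0,\\ N^s,&0<s<1.\end{cases}$$
For all sufficiently large $N$ the factor $d_m$ may be omitted.
\item[(c)] If $f$ is bounded, then $D_N=o(N^{-1/2})$.
\item[(d)] If $f=f_0$, then $\|\Delta_N\|_{L^p}\le C_p\,d_m\log N$ for $1<p<\infty$ and $N\ge\max(m,2)$.
\end{enumerate}
\end{theorem}

Thus the analogue of (A) holds for all Lipschitz kernels and for all convex Riesz kernels with $s<0$. So does the analogue of (B) for large $N$. By Schmidt's theorem the order $\log N$ is optimal there. The remaining bounds in (b) and (c) are attained from very regular seeds.

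\begin{theorem}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f=f_0$. For every large $m$ there is a stratified seed of size $m$ from which every greedy sequence has $d_N\ge c\log^2N$ at $N=m+\lfloor m^{1/100}\rfloor$. Here $c>0$ is absolute.
\item[(b)] Let $f$ have type $s\in(0,1)$. For every large $m$ there is a stratified seed of size $m$ from which every greedy sequence has $d_N\ge c_fN^s$ for some $N\in[m,2m]$.
\item[(c)] Let $\eps_m\to0$. There is a bounded admissible $f$ with the following property. For infinitely many $m$ there is a stratified seed of size $m$ from which every greedy sequence has $d_N>\eps_m\sqrt m$ for some $N\in[m,2m]$.
\end{enumerate}
\end{theorem}

These seeds depend on $m$. The next result shows that low discrepancy can also fail for one fixed seed of the smallest possible size.

\begin{theorem}[Two points suffice]\label{thm:two}
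For every irrational $\theta\in(0,1)$ there are a bounded continuous admissible kernel with $f''\ge2$ and a greedy sequence from the seed $\{0,\theta\}$ such that
$$d_N>\exp\big((\log N)^{1/25}\big)\qquad\text{for infinitely many }N.$$
\end{theorem}

\begin{remark}
Since $d_m$ can be close to $m$, statement (B) must either be read asymptotically or be restricted to good seeds. Theorem \ref{thm:sharp}(a) disproves the second reading. Moreover, if $m$ is a power of $2$, the seed can be ordered so that $x_k$ is within $1/m$ of the $k$th van der Corput point. Then $d_k=O(\log k)$ for all $2\le k\le m$, and the large error is created entirely by greedy steps.
\end{remark}

We do not settle (A) for $f_0$. We prove it in every $L^p$ with $p<\infty$, and up to one logarithm in $L^\infty$. By Theorem \ref{thm:sharp}(a), a proof of (A) would have to use more about the past of the sequence than its discrepancy.

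\begin{question}
Is $d_N=O(\log N)$ for the logarithmic kernel and each fixed seed?
\end{question}

\subsection{Outline of proof}
We first bound the height of $U_N$ above its chords by removing the greedy points in reverse order. Such a backward two-point scheme was introduced for real Leja points by Andrievskii and Nazarov \cite{AN}; see also \cite{Pou}. For Lipschitz kernels a chord estimate is due to Denkta\c{s} \cite[Theorem 7]{D}. Our version allows arbitrary singularities.

We then pass from the potential to point counts by a maximum principle. Evaluating at the worst translate is also an idea of \cite[Lemma 17]{D}, where a multiple of the Bernoulli kernel is split off and the rest of $f$ is discarded. We keep the whole kernel and compare the scales $h$ and $2h$, which is what gives the sharp orders. For $f_0$, the resulting $\log^2N$ is reminiscent of Blatt's theorem \cite{Bl} on polynomials with simple zeros, which we do not use.

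\subsection{General discrepancy bound}
For $0<h\le\frac12$ and $R>0$ put
$$\Psi(h)=\int_0^1\min\{f''(t-h),f''(t),f''(t+h)\}\,dt,\qquad
\omega_R(h)=\int_0^{1/2}\min(t,h)\min(1,Rt)f''(t)\,dt .$$
We have $0<\Psi(h)<\infty$. Continuity of translation in $L^1$, applied to truncations of $f''$, gives
\begin{equation}\label{Psi}
\lim_{h\to0}\Psi(h)=\int_0^1f''=2|f'(0+)|\in(0,\infty].
\end{equation}
Put $B=4$ if every open arc avoiding $x_m,\dots,x_{N-1}$ contains at most one seed point. Otherwise put $B=4+2d_m$.

\begin{theorem}\label{thm:general}
Let $f$ be admissible and integrable. Every greedy sequence satisfies, for $N\ge m$,
$$d_N\le144\,B\sum_{2\le2^j<8/D_N}\frac{2^j\,\omega_N(2^{-j})}{\Psi(2^{-j})}.$$
Moreover, $D_N\to0$, and $B=4$ for all large $N$.
\end{theorem}

Since $D_N\geq1/N$, the sum may be extended to $2^j<8N$. For bounded $f$ we have $\omega_R(h)\le f(0)-f(h)$. Hence $f(0)-f(h)=O(h\Psi(h))$ implies low discrepancy from every seed.

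\section{Properties of the greedy potential}\label{sec:potential}

For $0<t\le1$ let $\tau_t(x)=\sum_{j\in\ZZ}(t-|x-j|)_+$ be the periodic tent. For $t\le\frac12$ it equals $(t-\|x\|)_+$, and it is $1$-Lipschitz and convex on $[0,1]$. Also $\tau_1\equiv1$. Since $f'(\frac12)=0$,
\begin{equation}\label{tents}
f(x)=f(\tfrac12)+\int_0^{1/2}\tau_t(x)f''(t)\,dt .
\end{equation}
In particular, $f$ is integrable if and only if $\int_0^{1/2}t^2f''(t)\,dt<\infty$.

Put $T_{N,t}(x)=\sum_{k<N}\tau_t(x-x_k)=\int_0^t\#\{k<N:\|x-x_k\|<v\}\,dv$ for $t\le\frac12$. Its derivative is the difference of the point counts in two arcs of length $t$. Therefore
\begin{equation}\label{Tbounds}
|T_{N,t}'|\le2d_N\quad\text{a.e.},\qquad |T_{N,t}-Nt^2|\le d_Nt .
\end{equation}
For real numbers $a<y<b$ we write
$$\Gamma_{a,b}F=F(y)-\frac{b-y}{b-a}F(a)-\frac{y-a}{b-a}F(b)$$
for the height of $F$ above its chord at $y$. Finally, let $\Omega(r,h)=\int_r^{1/2}\min(t,h)f''(t)\,dt$.

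\begin{lemma}[Chord Lemma]\label{lem:chord}
Let $N\ge m$ and $a<y<b\le a+1$, and suppose that none of $a,y,b$ is congruent to one of $x_0,\dots,x_{N-1}$. Put $h=(b-a)/2$. Let $(a',b')$ be the largest subinterval of $(a,b)$ containing $y$ and no lift of $x_m,\dots,x_{N-1}$. Let $r$ be the distance on $\TT$ from $y$ to these points, with $r=\frac12$ if $N=m$. Then
\begin{align}
\Gamma_{a,b}U_N&\le\Gamma_{a',b'}U_m+4\,\Omega(r,h),\label{chord1}\\
\Gamma_{a,b}U_N&\le B\,\Omega(r_N(y),h).\label{chord2}
\end{align}
\end{lemma}

\begin{proof}
For $m\le k\le N$ let $I_k=(a_k,b_k)$ be the largest subinterval of $(a,b)$ containing $y$ and no lift of $x_k,\dots,x_{N-1}$. Write $\Gamma_k=\Gamma_{a_k,b_k}$. All values used below are finite, because the points are distinct.

We claim that $\Gamma_{k+1}U_k\le\Gamma_kU_k$. This is trivial if $I_k=I_{k+1}$. Otherwise $x_k$ has a lift $c\in I_{k+1}$, say $c<y$, and $I_k=(c,b_{k+1})$. As $c$ is a global minimum of $U_k$, the chord over $I_{k+1}$ is at least $U_k(c)$ at $c$. It therefore lies above the chord over $I_k$, which proves the claim. Since $U_{k+1}=U_k+f(\cdot-x_k)$, we obtain
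\begin{equation}\label{telescope}
\Gamma_NU_N\le\Gamma_mU_m+\sum_{k=m}^{N-1}\Gamma_{k+1}f(\cdot-x_k).
\end{equation}

Fix $t\le\frac12$. Let $J_k=I_{k+1}\setminus I_k$, $S=\{x\in\RR:\|x-y\|<t\}$ and $\gamma_k=\Gamma_{k+1}\tau_t(\cdot-x_k)$. We show that
\begin{equation}\label{cost}
\gamma_k\le2|J_k\cap S| .
\end{equation}
If $J_k$ is empty, the tent is convex on $I_{k+1}$ and $\gamma_k\le0$. So let $J_k=(a_{k+1},c]$; the other side is symmetric. Since $\tau_t\ge0$, we have $\gamma_k\le\tau_t(y-c)$. Since $\tau_t(x-c)+2(c-x)_+$ is convex on $I_{k+1}$, we also have $\gamma_k\le2|J_k|$. The first bound gives \eqref{cost} if $c\notin S$, and the second gives it if $J_k\subset S$. In the remaining case let $z$ be the largest point of $J_k\setminus S$. Then $\tau_t(y-z)=0$, so $\tau_t(y-c)\le c-z\le|J_k\cap S|$.

The sets $J_k$ are disjoint subsets of $(a,b)$. Hence $\sum_k\gamma_k\le4\min(t,h)$. For $t\le r$ each $\gamma_k$ is at most $\tau_t(y-x_k)=0$. Now \eqref{tents} and \eqref{telescope} give \eqref{chord1}.

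Seed points without a lift in $(a',b')$ contribute at most $0$ to $\Gamma_{a',b'}U_m$, by convexity. If only one seed point has such a lift, we estimate its contribution by \eqref{cost}, as one more step of the process. This proves \eqref{chord2} when $B=4$. In general, \eqref{Tbounds} gives $\Gamma_{a',b'}T_{m,t}\le2d_m\min(t,h)$. For $t\le r_N(y)$ we have $\Gamma_{a',b'}T_{m,t}\le T_{m,t}(y)=0$. Thus $\Gamma_{a',b'}U_m\le2d_m\Omega(r_N(y),h)$, and \eqref{chord2} follows from \eqref{chord1}.
\end{proof}

\section{Relation to discrepancy and proof of Theorem \ref{thm:main}}\label{sec:upper}

Let $f$ be admissible and integrable. Fix $N\geq m$ and $\delta=2^{-J}$ with $J\ge1$, and put $R=2(N+d_N/\delta)$. We write $T_t=\sum_{k<N}\tau_t(\cdot-x_k)$, and $\bar F(y)$ for the average of $F$ over $[y-\delta/2,y+\delta/2]$. Let
$$M(h)=\max\bar T_h-Nh^2 .$$
The mean of $\bar T_h$ is $Nh^2$, so $M(h)\ge0$. Also $M(1)=0$.

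\begin{lemma}[Doubling Lemma]\label{lem:doubling}
For $0<h\le\frac12$ we have $4M(h)-M(2h)\le8B\,\omega_R(h)/\Psi(h)$.
\end{lemma}

\begin{proof}
Let $\Lambda_hF(y)=F(y)-\frac12F(y-h)-\frac12F(y+h)$. In any arc $I$ of length $\delta$, the set where $r_N<t$ has measure at most
$$\int_{-t}^t\#\{k<N:x_k\in I+v\}\,dv\le2t(N\delta+d_N)=Rt\delta .$$
Averaging \eqref{chord2} therefore gives $\Lambda_h\bar U_N\le B\omega_R(h)$ everywhere.

The nonconstant Fourier coefficients of $\tau_t$ are $\sin^2(\pi kt)/(\pi k)^2$, and $\Lambda_h$ has multiplier $2\sin^2(\pi kh)$. Hence $\Lambda_h\tau_t=\Lambda_t\tau_h$. Let $y$ be a maximum point of $\bar T_h$, and put $u(t)=\bar T_h(y)-\bar T_h(y+t)\ge0$. By \eqref{tents},
\begin{equation}\label{maxprinc}
\frac12\int_\TT u(t)f''(t)\,dt=\int_0^{1/2}\Lambda_t\bar T_h(y)f''(t)\,dt=\Lambda_h\bar U_N(y)\le B\omega_R(h).
\end{equation}
On the other hand, $\tau_{2h}=\tau_h(\cdot-h)+2\tau_h+\tau_h(\cdot+h)$. So for every $t$
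$$u(t-h)+2u(t)+u(t+h)=4\bar T_h(y)-\bar T_{2h}(y+t)\ge4M(h)-M(2h).$$
Multiply by $\min\{f''(t-h),f''(t),f''(t+h)\}$ and integrate. Since $u\geq0$, the left side gives at most $4\int_\TT uf''$, and \eqref{maxprinc} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:saw}
We have $d_N\le2N\delta+\sum_{j=1}^J2^jM(2^{-j})$.
\end{lemma}

\begin{proof}
With $h$ running over $2^{-1},\dots,2^{-J}$,
$$\frac1\delta\int_0^\delta\xi(x-v)\,dv=\sum_h\frac{\tau_h(x-h)-h^2}{2h}.$$
Indeed, both sides are continuous with mean zero, and have slope $1/\delta-1$ on $(0,\delta)$ and $-1$ on $(\delta,1)$. Summing over the points and averaging gives
$$\frac1\delta\int_0^\delta\bar\Delta_N(x-v)\,dv\le\frac12\sum_h\frac{M(h)}h .$$
The left side is an average of $\Delta_N$ over $[z,z+2\delta]$, where $z=x-3\delta/2$, with a weight symmetric about the midpoint. Since $\Delta_N(z+v)\ge\Delta_N(z)-Nv$ for $v\geq0$, it is at least $\Delta_N(z)-N\delta$. Hence $\sup\Delta_N\le N\delta+\frac12\sum_hM(h)/h$. Replacing each $x_k$ by $-x_k$ preserves $M$ and gives the same bound for $-\inf\Delta_N$.
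\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Divide the inequality of Lemma \ref{lem:doubling} by $h$ and sum over $h=2^{-1},\dots,2^{-J}$. As $M\ge0$ and $M(1)=0$, the left sides add up to at least $2\sum_hM(h)/h$. By Lemma \ref{lem:saw},
\begin{equation}\label{master}
d_N\le2N\delta+4B\sum_{j=1}^J\frac{2^j\omega_R(2^{-j})}{\Psi(2^{-j})}.
\end{equation}
Choose $J$ with $D_N/8<\delta\le D_N/4$. Then $2N\delta\le d_N/2$ and $R\le18N$, so $\omega_R\le18\omega_N$. This gives the stated inequality.

For fixed $h$, dominated convergence gives $\omega_N(h)/N\to0$. If $D_N\geq\eps>0$ along a subsequence, the sum has boundedly many terms and yields $d_N=o(N)$, a contradiction. So $D_N\to0$. The greedy points are therefore dense and eventually separate the seed points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Use \eqref{master} with $J=\lceil\log_2N\rceil$ and $B=4$. We have $\omega_R(h)\le h|f'(0+)|$. By \eqref{Psi} the $j$th summand is at most $\frac12+o(1)$ as $j\to\infty$, uniformly in $N$. Hence $d_N\le(8+o(1))\log_2N$.

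(b) Here $\Psi(h)\ge c\int_0^{1/2}(t+h)^{-2-s}dt\ge c'h^{-1-s}$. For $s<0$, $s=0$ and $s>0$, the quantity $\omega_N(h)$ is respectively $O(h^{-s})$, $O(\log(2+Nh))$ and $O(N^s)$. The summands in Theorem \ref{thm:general} are thus $O(1)$, $O(\log N)$ and $O(N^s2^{-js})$. Sum over $2^j<8N$, and use $B\le6d_m$, or $B=4$ for large $N$.

(c) By \eqref{Psi}, $\inf_j\Psi(2^{-j})>0$. Since $\omega_N(h)\le f(0)-f(h)\to0$ and $D_N\to0$, Theorem \ref{thm:general} gives $ND_N=o(1/D_N)$.

(d) Since $f_0''(t)=\pi^2/\sin^2\pi t\le\pi^2/(4t^2)$, we have
\begin{equation}\label{logOmega}
4\,\Omega(r,\tfrac12)\le10\log(1/r).
\end{equation}
Apply \eqref{chord2} with $a$ a minimum point of $U_N$ and $b=a+1$. This gives $0\le U_N-\min U_N\le3B\log(1/r_N)$ almost everywhere. As $|\{r_N<t\}|\le2Nt$ and $U_N$ has mean zero, $\|U_N\|_p\le C_pB\log N$. The series
\begin{equation}\label{fourier}
f_0(x)=\sum_{l\ge1}\frac{\cos2\pi lx}l,\qquad\pi\xi(x)=\sum_{l\ge1}\frac{\sin2\pi lx}l
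\end{equation}
show that $\pi\Delta_N$ is the conjugate function of $U_N$. By the theorem of M.~Riesz \cite{Z}, conjugation is bounded on $L^p$ for $1<p<\infty$.
\end{proof}

\section{A family of seeds and proof of Theorem \ref{thm:sharp}}\label{sec:seeds}

Our seeds have many deep wells of the potential in one region and none in another. We use repeatedly that an arc $I$ receiving none of the points $x_m,\dots,x_{N-1}$ satisfies
\begin{equation}\label{empty}
(N-m)|I|\le d_N+d_m .
\end{equation}

\subsection{The logarithmic kernel}
Let $m$ be large, $A=\lfloor m^{1/4}\rfloor$, $n=\lfloor m^{1/100}\rfloor$ and $N=m+n$. Let $\mathcal K$ be the set of multiples of $A^2$ in $[A^2,m/2-A^2]$, and define
$$P(x)=\cos\pi mx+(A-1)\,\frac{\sin\pi mx}m\sum_{k\in\mathcal K}\cot\pi\Big(x-\frac km\Big).$$
For $0\le k\le m$ we have $P(k/m)=(-1)^kA$ if $k\in\mathcal K$, and $P(k/m)=(-1)^k$ otherwise. So $P$ has a zero in each interval $(k/m,(k+1)/m)$. We take these zeros as our seed.

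The function $e^{i\pi mx}P(x)$ is a polynomial of degree at most $m$ in $e^{2\pi ix}$. Hence there are no other zeros, and $U_m=-\log|P|+\mathrm{const}$.

We have $|m^{-1}\sin(\pi mx)\cot\pi(x-k/m)|\le\min\{1,(m\|x-k/m\|)^{-1}\}$. The terms with $m\|x-k/m\|\ge A^2/2$ therefore contribute $O(A^{-1}\log m)$ to $P(x)$. There is at most one other term, and there is none if $x\in[-\frac12,0]$. Thus
\begin{equation}\label{Pbounds}
|P|\le2A\ \text{ on }\TT,\qquad|P|\le2\ \text{ on }[-\tfrac12,0].
\end{equation}
Put $W=\sum_{k=m}^{N-1}f_0(\cdot-x_k)$ and $\mu=\min(W-\log|P|)$. We show that $W-\mu$ is much larger on one half of the circle than on the other.

\smallskip
\emph{Lower bound on $[0,\frac12]$.} The function $Q=e^{-W}$ is the modulus of a polynomial of degree $n$ in $e^{2\pi ix}$. By Bernstein's inequality \cite{Z}, it is Lipschitz with constant $2\pi n\max Q$. Since $|P|Q\le e^{-\mu}$, we have $Q(k/m)\le e^{-\mu}$ for all $k$, and hence $\max Q\le2e^{-\mu}$. Every point of $[0,\frac12]$ is within $2m^{-1/2}$ of some $k/m$ with $k\in\mathcal K$, where $Q\le e^{-\mu}/A$. So $Q\le2e^{-\mu}/A$ on this interval, that is,
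\begin{equation}\label{right}
W-\mu\ge\log(A/2)\quad\text{on }[0,\tfrac12].
\end{equation}

\emph{Upper bound on $[-\frac12,0]$.} Let $\eta=n^{-1/2}$. If an open arc of length $\eta$ contains none of $x_m,\dots,x_{N-1}$, then $d_N\ge\sqrt n-2$ by \eqref{empty}, and we are done. So assume that there is no such arc.

Apply \eqref{chord1} with $a$ a minimum point of $U_N$ and $b=a+1$. The term $\log|P(y)|$ cancels. By \eqref{logOmega}, for almost every $y$,
\begin{equation}\label{left}
W(y)-\mu\le\log\max\{|P(a')|,|P(b')|\}+10\log(1/r(y)).
\end{equation}
Here $a'$ and $b'$ are within $\eta$ of $y$, and $r(y)$ is the distance from $y$ to the $n$ new points. By \eqref{Pbounds}, the first term is at most $\log2$ on $[-\frac12+\eta,-\eta]$ and at most $\log2A$ everywhere. For the second term we use
$$\log\frac1r\le2\log n+\log_+\frac1{n^2r},\qquad\int_\TT\log_+\frac1{n^2r(y)}\,dy\le\frac2n .$$

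\emph{Conclusion.} Let
$$\sigma(y)=\sum_{l\ge1}(1-\eta)^l\sin2\pi ly=\frac{(1-\eta)\sin2\pi y}{|1-(1-\eta)e^{2\pi iy}|^2}.$$
This function is odd, nonnegative on $[0,\frac12]$ and bounded by $1/\eta$. Moreover,
$$Z:=\int_0^{1/2}\sigma=\frac1{2\pi}\log\frac{2-\eta}\eta\asymp\log m .$$
By \eqref{right} and \eqref{left},
$$\int_\TT W\sigma=\int_\TT(W-\mu)\sigma\ge Z\Big(\log\frac A4-20\log n\Big)-2\log2A-\frac{20}{n\eta}\ge c\log^2m,$$
because $\frac14>\frac{20}{100}$. On the other hand, let $\mathcal P\ge0$ be the Poisson kernel with radius $1-\eta$ and integral $1$. Then \eqref{fourier} gives
$$\int_\TT W\sigma=-\frac\pi2\int_\TT(\Delta_N-\Delta_m)\,\mathcal P\le\frac\pi2(d_N+2).$$
This proves (a). \qed

\subsection{Kernels of positive type}
Normalise $f(\frac12)=0$, so that $f\ge0$. Start from the points $(k+\frac12)/m$. By convexity and symmetry, their potential attains its minimum $\mu$ at all points of $\frac1m\ZZ$.

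To \emph{contract} the pair with centre $z=(2i+1)/m$ means to replace $z\pm\frac1{2m}$ by $z\pm\frac1{4m}$. The seed stays stratified. For $\|y-z\|>\frac1{2m}$, the potential at $y$ decreases by
$$\int_{|v|\le1/(2m)}\min\Big(\frac1{4m},\frac1{2m}-|v|\Big)f''(y-z+v)\,dv .$$
This is positive. It is at least $cm^s$ if $\|y-z\|=1/m$, and at most $Cm^{-2}$ if $\|y-z\|\ge\frac18$.

Contract all pairs with centre in $[0,\frac12]$. Call the midpoint of two consecutive contracted centres a \emph{well}. There are at least $m/5$ wells, spaced $2/m$ apart. At each of them $U_m\le\mu-cm^s$, while $U_m\ge\mu-C/m$ on $[\frac58,\frac78]$.

After $n\le m/10$ steps, at least $m/10$ wells have distance at least $1/m$ from all new points. Each new point contributes at most $m\int_0^1f$ to the sum of the potential over these wells. Hence $U_{m+n}\le\mu-cm^s+Cn$ at one of them. So the first $\lfloor c'm^s\rfloor$ new points avoid $[\frac58,\frac78]$, and \eqref{empty} proves (b). \qed

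\subsection{Bounded kernels}
We may assume $\eps_m\ge m^{-1/4}$. On $[0,1]$ let
$$f(x)=x^2-x+\sum_{j\ge1}g_j(x),\qquad g_j(x)=2^{-j}(1-m_j\|x\|)_+^3,$$
where the integers $m_j$ are chosen successively and large, with $m_{j+1}\ge2m_j$. This kernel is bounded and admissible.

Fix $j$ and put $m=m_j$, $K=\eps_m\sqrt m$ and $h=100K/m$. Contract the pairs with centre in $[h,2h]$. This creates at least $49K$ wells. The $g_j$-potential of the seed is $2^{-j}/32$ at each well and at least $2^{-j}/4$ on $[-h,0]$.

Suppose that $d_N\le K$ for $m\le N\le2m$. During the first $n=\lfloor m/10\rfloor$ steps, at most $nh+2K\le12K$ new points fall into $[h,2h]$. So some well keeps distance at least $1/m$ from all new points. At this well the $g_j$-potential is unchanged, and the $g_i$ with $i>j$ contribute nothing.

By \eqref{tents} and \eqref{Tbounds}, the terms of $f$ preceding $g_j$ generate a $C_jK$-Lipschitz potential, with $C_j$ independent of $m_j$. On $[-h,2h]$ it varies by at most $300C_j\eps_m^2$, which is less than $2^{-j}/8$ for large $m_j$. Hence the first $n$ new points avoid $[-h,0]$. Now \eqref{empty} gives $9K\le nh\le2K$, a contradiction. This proves (c). \qed

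\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

The idea is to make the kernel so steep over a range of scales that the algorithm simply bisects gaps, much as in Kakutani's splitting procedure \cite{Ka}. Bisection preserves ratios of lengths up to powers of $2$. Small discrepancy then forces the gaps to be commensurable, which is impossible for an irrational seed.

Let $\mathcal F$ be the class of admissible kernels with $f''$ continuous and bounded on $(0,1)$. Put $\phi(N)=\exp((\log N)^{1/25})$. We call $g$ an \emph{$\eps$-perturbation} if it is symmetric and convex on $[0,1]$, $g''$ is continuous and bounded on $(0,1)$, $0\le g\le\eps$, and $g(x)=0$ for $\|x\|\ge\eps$.

We will use the following observation. If $g\ge0$ vanishes at all differences of distinct points of an $f$-greedy initial segment, then the segment is also greedy for $f+g$.

\begin{lemma}\label{lem:step}
Let $f\in\mathcal F$, let $x_0,\dots,x_{n_0-1}$ be greedy for $f$ from the seed $\{0,\theta\}$ with $\theta$ irrational, and let $\eps>0$. Then there are an $\eps$-perturbation $g$ and an $(f+g)$-greedy sequence beginning with these points such that $d_N>\phi(N)$ for some $N>n_0$.
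\end{lemma}

To deduce the theorem, start with $x^2-x$ and apply the lemma repeatedly. At stage $j$, keep the points up to the index $N$ just obtained. Then take $\eps\le2^{-j}$ smaller than all their mutual distances. The sum of the perturbations converges uniformly and is locally finite on $(0,1)$. So the limit kernel is bounded, continuous and admissible, with $f''\ge2$. By the observation, the limit sequence is greedy for it.

\begin{proof}[Proof of Lemma \ref{lem:step}]
Suppose that the lemma fails. Extend the given points to an infinite $f$-greedy sequence. Constants below may depend on $f$, $\theta$ and $\eps$, but not on $n$. A \emph{gap at time $N$} is an arc between neighbouring points of $\{x_0,\dots,x_{N-1}\}$.

\smallskip
\emph{Step 1: the perturbation.} Let $x_k$ be the earlier point nearest to $x_n$, at distance $r$. We have $U_n'(x_n)=0$, and $U_n''\le Cn$ away from the points. At each point $U_n'$ drops by $2|f'(0+)|$. Comparing $U_n(x_n)$ with $U_n(2x_k-x_n)$ gives $0\le2Cnr^2-2|f'(0+)|r$. Hence, for a suitable $c>0$, all gaps at time $n$ are longer than $\delta=c/n$.

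Fix a large $n$, put $L=\log n$, and set
$$K=\phi(n^2),\qquad R=\delta e^{-L^{1/4}},\qquad\rho=Re^{L^{1/20}},\qquad\eta=e^{-L^{1/5}}.$$
Note that $\log K\le2L^{1/25}$. For $x\ge0$ define
$$u(x)=\log(e+x/R),\qquad g(x)=\eps\,(1-x/\delta)_+^3\,e^{-u(x)^3}.$$
Both factors of $g$ are nonnegative, non-increasing and convex, since $(e^{-u^3})''=(9u^4+3u^2-6u)u'^2e^{-u^3}$ and $u\ge1$. So $g(\|x\|)$ is an $\eps$-perturbation. For $x\ge\rho$ we have $x(u^3)'\ge u^2$, and therefore
\begin{equation}\label{steep}
g(\kappa x)\le\kappa^{-u(x)^2}g(x)\qquad(x\ge\rho,\ \kappa\ge1).
\end{equation}
Furthermore,
\begin{equation}\label{sizes}
g(\delta/2)\ge e^{-2L^{3/4}},\qquad g(8\rho)\ge e^{-2L^{3/20}}.
\end{equation}

The points $x_0,\dots,x_{n-1}$ are greedy for $f+g$. In Steps 2--4 we continue them greedily for this kernel. By assumption $d_N\le K$ for $n\le N\le n^2$. So all gaps from time $n$ on have length at most $K/n$, and every gap of length at least $\rho$ is split before time $n^2$.

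\smallskip
\emph{Step 2: locally, long gaps are split first.} Let $n\le N<n^2$ and $\max\{\rho,r_N(x_N)\}\le t\le\delta/2$. Suppose that either $\|z-x_N\|\le K/n$, or else $t\le8\rho$ and $\|z-x_N\|\le2\eta$. We claim that
\begin{equation}\label{order}
r_N(z)\le t\Big(1+\frac{C\log K}{u(t)^2}\Big)=(1+o(1))\,t .
\end{equation}
Let $G_N$ be the potential of the first $N$ points with respect to $g$. Their $f$-potential is $CK$-Lipschitz by \eqref{tents} and \eqref{Tbounds}. In both cases \eqref{sizes} gives $CK\|z-x_N\|\le g(t)/2$. The greedy rule then yields
$$g(t)\le G_N(x_N)\le G_N(z)+g(t)/2 .$$
Suppose that $r_N(z)=\kappa t$ with $\kappa>1$. There is an empty arc of length $2\kappa t$, so $2N\kappa t\le K$. Thus every arc of length $\kappa t$ contains at most $2K$ points. By \eqref{steep},
$$G_N(z)\le4K\sum_{i\ge1}g(i\kappa t)\le CK\kappa^{-u(t)^2}g(t).$$
Hence $\kappa^{u(t)^2}\le2CK$. This proves \eqref{order}, since $u(t)\ge L^{1/20}$.

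\smallskip
\emph{Step 3: bisection.} When $x_N$ splits a gap of length $\ell$, we apply \eqref{order} to its midpoint $z$, for which $r_N(z)=\ell/2$. If $\ell>\delta$, both pieces are longer than $\delta/3$; otherwise $t=\delta/3$ would contradict \eqref{order}. If $3\rho\le\ell\le\delta$, the choice $t=\max\{\rho,r_N(x_N)\}$ shows that both pieces have length
$$\frac\ell2\Big(1+O\Big(\frac{\log K}{u(\ell)^2}\Big)\Big).$$
Call a gap a \emph{cell} if it has length at most $\delta$ and arises by splitting a gap longer than $\delta$. Cells have lengths in $[\delta/3,\delta]$, and every gap at time $n$ is a union of cells.

Consider a cell of length $\lambda$. By induction on $k$, its $2^k$ descendants of generation $k$ have length $(1+o(1))\lambda2^{-k}$ as long as $\lambda2^{-k}\ge4\rho$. Indeed, the relative errors add up to at most
$$C\log K\sum_{i\ge0}(L^{1/20}+i\log2)^{-2}=O(L^{1/25-1/20})=o(1).$$

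\emph{Step 4: the gaps are nearly commensurable.} Let $I_1,I_2$ be cells at distance at most $\eta$, taken half-open, with lengths $\lambda_1,\lambda_2$. After renumbering them, we can choose $k_1,k_2\ge0$ such that $\ell_i=\lambda_i2^{-k_i}$ satisfy
$$4\rho\le\ell_1<8\rho,\qquad\ell_1\le\ell_2\le\sqrt2\,\ell_1 .$$
Let $x_N$ be the first point that splits a descendant of $I_2$ of generation $k_2$. Then $I_2$ contains at most $2^{k_2}$ of the points $x_0,\dots,x_{N-1}$.

Since $r_N(x_N)\le(1+o(1))\ell_2/2$, we may use \eqref{order} with $t=\frac34\ell_1$. It gives $r_N\le\frac45\ell_1$ throughout $I_1$. Descendants of $I_1$ of generation less than $k_1$ have length at least $(2-o(1))\ell_1$, so all of them have already been split. Thus $I_1$ contains at least $2^{k_1}$ points. From $d_N\le K$ we obtain
$$\frac1{\ell_1}-\frac K{\lambda_1}\le N\le\frac1{\ell_2}+\frac K{\lambda_2},\qquad\text{hence}\qquad0\le\frac{\ell_2}{\ell_1}-1=O\Big(\frac{K\rho}\delta\Big)=O(\eta^2).$$

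Any two cells are joined by a chain of $O(1/\eta)$ such pairs. The ratio of their lengths is therefore $2^i(1+O(\eta))$, and necessarily $|i|\le1$. Let $\beta_n$ be half the length of one cell. Then every gap $I$ at time $n$ satisfies
\begin{equation}\label{commens}
|I|=(1+O(\eta))\,\beta_n\,\nu_n(I)\qquad\text{with an integer }1\le\nu_n(I)\le CK .
\end{equation}

\emph{Step 5: rigidity.} Statement \eqref{commens} concerns only the $f$-greedy sequence, and it holds for every large $n$. Extend $\nu_n$ additively to unions of gaps. For two gaps $I,I'$ at time $n$, applying \eqref{commens} at times $n$ and $n+1$ gives
$$\nu_n(I)\nu_{n+1}(I')-\nu_n(I')\nu_{n+1}(I)=O(\eta K^2)=o(1).$$
The left side is an integer, so it vanishes for large $n$. Hence $\nu_{n+1}$ is proportional to $\nu_n$ on the gaps at time $n$. The rational number $\nu_n([0,\theta))/\nu_n(\TT)$ is therefore eventually constant. By \eqref{commens} it tends to $\theta$, which is irrational. This contradiction proves the lemma.
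\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} V. Andrievskii and F. Nazarov, \emph{A simple upper bound for Lebesgue constants associated with Leja points on the real line}, J. Approx. Theory {\bf 275} (2022), 105699.

\bibitem{BC} L. Bia{\l}as-Cie\.z and J.-P. Calvi, \emph{Pseudo Leja sequences}, Ann. Mat. Pura Appl. {\bf 191} (2012), 53--75.

\bibitem{BKMS} D. Bilyk, L. Kryvonos, R. W. Matzke and E. Saff, \emph{Energy, polarization, and separation of greedy sequences for Riesz and Green kernels}, arXiv:2604.14326.

\bibitem{Bl} H.-P. Blatt, \emph{On the distribution of simple zeros of polynomials}, J. Approx. Theory {\bf 69} (1992), 250--268.

\bibitem{BS} L. Brown and S. Steinerberger, \emph{Positive-definite functions, exponential sums and the greedy algorithm: a curious phenomenon}, J. Complexity {\bf 61} (2020), 101485.

\bibitem{D} K. B. Denkta\c{s}, \emph{Logarithmic growth of Bernoulli energy for greedy sequences on the circle}, arXiv:2612.03754.

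\bibitem{G} M. G\"otz, \emph{On the distribution of Leja--G\'orski points}, J. Comput. Anal. Appl. {\bf 3} (2001), 223--241.

\bibitem{Ka} S. Kakutani, \emph{A problem of equidistribution on the unit interval $[0,1]$}, Lecture Notes in Math. {\bf 541}, Springer, 1976, 369--375.

\bibitem{LM} A. L\'opez-Garc\'ia and E. Mi\~na-D\'iaz, \emph{Higher-order asymptotics for the energy of greedy sequences on the unit circle}, arXiv:2604.12226.

\bibitem{P} F. Pausinger, \emph{Greedy energy minimization can count in binary: point charges and the van der Corput sequence}, arXiv:1905.09641.

\bibitem{Pou} C. Pouchol, \emph{Lebesgue constants of Leja sequences: a universal lower bound and improved upper bounds on the real line}, arXiv:2607.01836.

\bibitem{Sch} W. M. Schmidt, \emph{Irregularities of distribution VII}, Acta Arith. {\bf 21} (1972), 45--50.

\bibitem{St1} S. Steinerberger, \emph{Dynamically defined sequences with small discrepancy}, arXiv:1902.03269.

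\bibitem{St2} S. Steinerberger, \emph{Polynomials with zeros on the unit circle: regularity of Leja sequences}, Mathematika {\bf 67} (2021), 553--568.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
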